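\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cF{\mathcal F}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title{A sharp energy inequality for semilocal vortices\\ in softly broken $\mathcal N=2$ gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the least energy at each nonzero magnetic charge in $\mathcal N=2$ supersymmetric $U(N)$ gauge theory on the plane, with any number of flavours and any nonzero mass for the adjoint field. We also classify the minimizers: each consists of one rotationally symmetric abelian vortex, carried by one colour and one flavour, and a constant vacuum. This proves the absolute stability predicted by Auzzi, Eto, Gudnason, Konishi and Vinci, when the $U(1)$ and $SU(N)$ factors have the same gauge coupling and the same adjoint mass. The proof also shows that the semilocal strings of Vachaspati and Ach\'ucarro are global minimizers below the critical coupling.
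\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: 81T13, 35Q56, 49J40.}
\footnotetext{\emph{Key words and phrases}: semilocal vortex, non-abelian vortex, Bogomolny inequality, rearrangement, best constant.}}

\section{Introduction}

Fix integers $1\le N\le M$, the numbers of colours and flavours. A $U(N)$ connection on $\R^2$ is a pair $A=(A_1,A_2)$ of Hermitian $N\times N$ matrix fields, with curvature $B=\partial_1A_2-\partial_2A_1-i[A_1,A_2]$. For an $N\times M$ matrix field $\Phi$ put $D\Phi=\nabla\Phi-iA\Phi$. All matrix norms are Hilbert--Schmidt norms. For fields of magnetic flux $\int\tr B=2\pi n$, the Bogomolny inequality \cite{Bo,HT,ABEKY} reads
\begin{equation}\label{bog}
\int_{\R^2}\Big(\frac12|B|^2+|D\Phi|^2+\frac12|I-\Phi\Phi^*|^2\Big)dx\ \ge\ 2\pi|n|.
\end{equation}
The constant is attained. If $M>N$, the extremals include the \emph{semilocal} vortices, which can have any size. In this case the manifold $\{\Phi\Phi^*=I\}$ is simply connected, so topology does not force $\Phi$ to lose rank anywhere. When the energy is deformed, one has to decide whether a thin vortex remains optimal or whether the flux spreads out.

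The simplest deformation multiplies the last term of \eqref{bog} by a constant $\beta$. For $N=1$ this is the model of Vachaspati and Ach\'ucarro \cite{VA}. The stability analyses \cite{Hi,AKPV}, which are partly numerical, find that the thin vortex is stable for $\beta<1$ and unstable for $\beta>1$.

A second deformation comes from supersymmetry, where one gives a mass to the adjoint scalar of the $\mathcal N=2$ theory. It was studied by Vainshtein and Yung \cite{VY} in the abelian case and by Auzzi, Eto and Vinci \cite{AEV} in the non-abelian case. Auzzi, Eto, Gudnason, Konishi and Vinci \cite{AEGKV} considered $M>N$. They found no negative modes of the thin vortex numerically, and they showed that an infinitely wide vortex has more energy. On this evidence they predicted that the thin vortex is the absolute minimum. A minimum of intermediate size was not ruled out; see \cite[Section 3]{AEGKV}.

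We treat both deformations at once. The fields are $A$, two $N\times M$ matrices $Q,R$, and a complex $N\times N$ matrix $S$, with $DS=\nabla S-i[A,S]$. For $\beta>0$ and $m\ge0$ the energy is
\begin{equation}\label{energy}
E=\int_{\R^2}\Big(\frac12|B|^2+|DQ|^2+|DR|^2+|DS|^2+V\Big)dx,
\end{equation}
where
\[
V=\frac12\big|QQ^*-RR^*+[S,S^*]\big|^2+\frac\beta2\big|2QR^*-I+mS\big|^2+2|SQ|^2+2|S^*R|^2 .
\]
For $\beta=1$ and $R=\widetilde Q^*$, this is the rescaled static bosonic energy of the theory in \cite{AEGKV}, with equal gauge couplings $e=g$ and equal adjoint masses $\eta=\mu$.

A configuration is called \emph{admissible} if it is smooth, $E<\infty$ and $S\in L^2(\R^2)$. The last condition selects the Higgs vacua at infinity and excludes those with $S\ne0$. Lemma \ref{charge} defines the \emph{charge} of every admissible configuration by an absolutely convergent integral. Under the usual decay assumptions the charge is $\frac1{2\pi}\int\tr B$.

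Let $n\ge1$ be an integer and let $(r,\theta)$ be polar coordinates. Consider real profiles $(f,a,\sigma)$ of $r$ such that $\phi=fe^{in\theta}$, $(n-a)\,d\theta$ and $\sigma$ are smooth on $\R^2$, $f(\infty)=1$ and $\sigma\in L^2(\R^2)$. Denote by $T_n=T_n(\beta,m)$ the infimum over these profiles of
\begin{equation}\label{rad}
2\pi\int_0^\infty\Big(f'^2+\frac{a^2f^2}{r^2}+\frac{a'^2}{2r^2}+\sigma'^2+\frac\beta2(1-f^2-m\sigma)^2+2\sigma^2f^2\Big)r\,dr .
\end{equation}
The expression \eqref{rad} is the energy of the block diagonal configuration
\begin{equation}\label{block}
\begin{gathered}
A=\begin{pmatrix}(n-a)\,d\theta&0\\0&0\end{pmatrix},\qquad
S=\begin{pmatrix}\sigma&0\\0&0\end{pmatrix},\\
Q=\begin{pmatrix}\phi/\sqrt2&0\\0&Q'\end{pmatrix},\qquad
R=\begin{pmatrix}\phi/\sqrt2&0\\0&R'\end{pmatrix}.
\end{gathered}
\end{equation}
Here $Q',R'$ are constant $(N-1)\times(M-1)$ matrices forming a vacuum, that is,
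\begin{equation}\label{vac}
Q'Q'^*=R'R'^*,\qquad 2Q'R'^*=I .
\end{equation}
These blocks are absent if $N=1$. Our main result is the following inequality.

\begin{theorem}\label{main}
Let $0<\beta\le1$, $m\ge0$ and $(\beta,m)\ne(1,0)$. For all $1\le N\le M$ and every integer $n\ge1$, each admissible configuration of charge $\pm n$ satisfies
\begin{equation}\label{mainineq}
E\ge T_n .
\end{equation}
The infimum defining $T_n$ is attained, so \eqref{mainineq} is sharp. Moreover $T_n<2\pi n$.
\end{theorem}

Thus additional colours or flavours never lower the energy, however large the mass $m$ is. The next theorem identifies the extremals.

\begin{theorem}\label{equality}
Under the assumptions of Theorem \ref{main}, an admissible configuration of charge $n$ has $E=T_n$ if and only if it can be brought to the form \eqref{block}, \eqref{vac}, with $(f,a,\sigma)$ minimizing \eqref{rad}, by a translation, a gauge transformation and a flavour rotation $(Q,R)\mapsto(QU,RU)$, $U\in U(M)$.
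\end{theorem}

The case $\beta=1$, $m>0$, $M>N$ is the prediction of \cite{AEGKV} for equal couplings, here obtained for every charge. The case $m=0$ gives the corresponding statement for semilocal strings.

\begin{corollary}\label{semilocal}
Let $0<\beta<1$, $M\ge2$ and $n\ge1$. Among smooth finite energy pairs of charge $n$, consisting of a $U(1)$ connection and a field $\Phi:\R^2\to\C^M$, the energy
\[
\int_{\R^2}\Big(\frac12B^2+|D\Phi|^2+\frac\beta2(1-|\Phi|^2)^2\Big)dx
\]
attains its minimum. Up to translation and gauge, every minimizer is a radial Nielsen--Olesen vortex multiplied by a constant unit vector of $\C^M$.
\end{corollary}

We also obtain that vortices always bind.

\begin{corollary}\label{binding}
Under the assumptions of Theorem \ref{main}, $T_{j+l}<T_j+T_l$ for all integers $j,l\ge1$.
\end{corollary}

The closest rigorous results that we know concern the abelian Higgs model, which has one scalar field and no adjoint. Gustafson and Sigal \cite{GS} proved linear stability of its radial vortices for $\beta<1$. A key point in their proof is the inequality $f'>af/r$, and an analogue of it is essential here. Murakami \cite{Mu} recently proved that the vortex of degree one is the unique global minimizer of that model for every coupling, by rearranging the modulus of the scalar field.

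We also compare with a rearranged field, but we cannot rely on zeros of $\Phi$. Instead we use a family of Bogomolny identities, one for each function of the matrix $\Phi\Phi^*$. They bound $E$ from below by a radial functional which is weaker than \eqref{rad}. We then show that the weaker functional has the same minimum.

The model of \cite{AEGKV} also allows different couplings and masses for the $U(1)$ and $SU(N)$ factors when $N\ge2$. Our proof does not cover that case, which remains open. We also make no claim about uniqueness of the minimizing profile in \eqref{rad}.

Section 2 contains the facts about matrices and rearrangements that we need, together with the definition of the charge. Theorem \ref{main} is proved in Section 3. Theorem \ref{equality} and the corollaries are proved in Section 4.

\section{Preliminaries}

Let $K,L$ be Hermitian $N\times N$ matrices with eigenvalues $\kappa_1\ge\dots\ge\kappa_N$ and $\lambda_1\ge\dots\ge\lambda_N$. For a function $G$ write $G[s,t]=(G(s)-G(t))/(s-t)$ and $G[t,t]=G'(t)$. We use the following standard facts; see \cite{Bh}.
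\begin{description}
\item{(i)} If $K\ge L$, then $\kappa_j\ge\lambda_j$ for all $j$.
\item{(ii)} $\sum_j\kappa_j\lambda_{N+1-j}\le\tr KL\le\sum_j\kappa_j\lambda_j$. In particular $|K-L|^2\ge\sum_j(\kappa_j-\lambda_j)^2$.
\item{(iii)} If $K$ is a smooth field and $G$ is smooth, then in an eigenbasis of $K$ one has $(DG(K))_{jl}=G[\kappa_j,\kappa_l](DK)_{jl}$.
\item{(iv)} The $\kappa_j$ of a smooth field are locally Lipschitz. At almost every point, $\nabla\kappa_j=(DK)_{jj}$ in every ordered orthonormal eigenbasis.
\end{description}
To see (iv) at a multiple eigenvalue, recall that the one-sided derivatives in a direction $e$ are the ordered eigenvalues of the corresponding block of $D_eK$. If all $\kappa_j$ are differentiable at the point, comparison of $e$ with $-e$ shows that this block is scalar.

Given a configuration, we set
\[
\Phi=\frac{Q+R}{\sqrt2},\qquad \Psi=\frac{Q-R}{\sqrt2},\qquad H=\Phi\Phi^*,\qquad S=X+iY,
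\]
with $X,Y$ Hermitian. Then
\[
|DQ|^2+|DR|^2+|DS|^2=|D\Phi|^2+|D\Psi|^2+|DX|^2+|DY|^2 .
\]
Let $\tau_1\le\dots\le\tau_N$ be the eigenvalues of $H$, and put $\tau_l=0$ for $N<l\le M$. Let $\xi_1\ge\dots\ge\xi_N$ be the eigenvalues of $X$. For $j\le N$ define
\[
f_j=\sqrt{\tau_j},\qquad F_j=\min(f_j,1),\qquad \Sigma_j=(\xi_j)_+ .
\]

At a given point choose colour and flavour bases in which $\Phi=(\diag(f_j),0)$, and let $Z_{jl}=(Z^1_{jl},Z^2_{jl})\in\C^2$ be the entries of $D\Phi$. Then
\begin{equation}\label{DH}
(DH)_{jl}=f_lZ_{jl}+f_j\overline{Z_{lj}} .
\end{equation}
By (iv), $Z_{jj}=\nabla f_j+iq_j$ with $q_j\in\R^2$ almost everywhere on $\{f_j>0\}$. On $\{f_j=0\}$ we have $\nabla f_j=0$ almost everywhere. Hence
\begin{equation}\label{grad}
\sum_j|\nabla F_j|^2\le|D\Phi|^2,\qquad \sum_j|\nabla\Sigma_j|^2\le|DX|^2 .
\end{equation}

The potential is controlled by the function
\[
v(w,\sigma)=\frac\beta2(w-m\sigma)_+^2+2\sigma^2(1-w),\qquad 0\le w\le1,\quad\sigma\in\R .
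\]

\begin{lemma}\label{pot}
We have $V\ge\sum_jv(1-F_j^2,\Sigma_j)$. For an admissible configuration, the functions $1-F_j$ and $\Sigma_j$ belong to $H^1(\R^2)$, and $(I-H)_+\in L^2$.
\end{lemma}

\begin{proof}
Note that
\[
2|SQ|^2+2|S^*R|^2=2\tr\big((X^2+Y^2)(QQ^*+RR^*)\big)-\tr\big([S,S^*](QQ^*-RR^*)\big).
\]
The last term cancels the cross term of the first square in $V$. Splitting $2QR^*-I+mS$ into its Hermitian and anti-Hermitian parts, we get
\begin{align}\label{V}
V={}&\frac12\big|[S,S^*]\big|^2+\frac12|\Phi\Psi^*+\Psi\Phi^*|^2+\frac\beta2|\Psi\Phi^*-\Phi\Psi^*+imY|^2\notag\\
&+\frac\beta2|I-H+\Psi\Psi^*-mX|^2+2\tr\big((X^2+Y^2)(H+\Psi\Psi^*)\big).
\end{align}
By (i), the $j$-th largest eigenvalue of $I-H+\Psi\Psi^*$ is at least $1-\tau_j$. Thus (ii) gives
\[
|I-H+\Psi\Psi^*-mX|^2\ge\sum_j(1-\tau_j-m\xi_j)_+^2\ge\sum_j(1-F_j^2-m\Sigma_j)_+^2 .
\]
Also by (ii), the trace in \eqref{V} is at least $\tr(X_+^2H)\ge\sum_j\Sigma_j^2F_j^2$. This proves the inequality. Since $\Sigma_j\in L^2$, it implies $1-F_j^2\in L^2$. The remaining assertions follow from \eqref{grad}.
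\end{proof}

We view $F=(F_j)$ and $\Sigma=(\Sigma_j)$ as functions on the disjoint union $\Omega$ of $N$ planes. For $0\le U\in L^2(\Omega)$, let $U^\star$ be the radial nonincreasing function on a \emph{single} plane which is equimeasurable with $U$.

Recall the P\'olya--Szeg\H{o} inequality $\|\nabla U^\star\|_2\le\|\nabla U\|_2$ for $0\le U\in H^1(\R^2)$. Recall also the theorem of Brothers and Ziemer \cite{BZ} (see also \cite{BF}): if equality holds and $\nabla U^\star\ne0$ almost everywhere on $\{0<U^\star<\sup U^\star\}$, then $U$ is a translate of $U^\star$.

\begin{lemma}\label{rearr}
\begin{description}
\item{(a)} If $0\le U\in H^1(\Omega)$ and $\vartheta\ge0$ is a bounded Borel function, then
\[
\int_\Omega\vartheta(U)|\nabla U|^2\ge\int_{\R^2}\vartheta(U^\star)|\nabla U^\star|^2 .
\]
\item{(b)} If equality holds in (a) with $\vartheta=1$, and $\nabla U^\star\neq0$ almost everywhere, then $U$ is a translate of $U^\star$ on one plane and vanishes on the others.
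\item{(c)} If $w,\sigma\in L^2(\Omega)$, $0\le w\le1$ and $\sigma\ge0$, then $\int_\Omega v(w,\sigma)\ge\int_{\R^2}v(w^\star,\sigma^\star)$.
\end{description}
\end{lemma}

\begin{proof}
For $\varepsilon>0$, symmetrize $(U-\varepsilon)_+$ on each plane separately. This gives $N$ compactly supported functions. Translate them to have disjoint supports in one plane, and call their sum $U_\varepsilon$. Two applications of the P\'olya--Szeg\H{o} inequality give
\[
\|\nabla(U-\varepsilon)_+\|_2\ge\|\nabla U_\varepsilon\|_2\ge\|\nabla(U^\star-\varepsilon)_+\|_2 .
\]
Letting $\varepsilon\to0$ proves (a) for $\vartheta=1$. For general $\vartheta$, apply this case to $\int_0^U\sqrt{\vartheta(t)}\,dt$.

In the situation of (b), part (a) shows that equality holds separately on $\{U>\varepsilon\}$ and on $\{U\le\varepsilon\}$. By the Brothers--Ziemer theorem, $U_\varepsilon$ is a translate of $(U^\star-\varepsilon)_+$. So only one of its $N$ pieces is nonzero. As $\varepsilon$ is arbitrary, $U$ lives on one plane, where we apply the same theorem again.

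For (c), write
\[
\frac12\int_\Omega(w-m\sigma)_+^2=\iint_{0<t<s}\big|\{w>s\}\setminus\{m\sigma>t\}\big|\,dt\,ds .
\]
For sets of given measures, the integrand is smallest when they are nested. Furthermore, rearrangement preserves $\int\sigma^2$ and does not decrease $\int\sigma^2w$.
\end{proof}

The last tool is the family of Bogomolny identities. Let $k$ be a smooth real function on $[0,\infty)$ with compact support in $[0,1)$. Put
\[
b(t)=\int_t^\infty k,\qquad g(t)=\int_0^tk=b(0)-b(t),\qquad G(t)=\frac{g(t)}t ,
\]
and define the vector field $\omega_k=\im\tr(\Phi^*G(H)D\Phi)$. For $z\in\C^2$ let $J(z)=2\im(\overline{z^1}z^2)$, so that $|J(z)|\le|z|^2$.

\begin{lemma}\label{charge}
We have
\begin{equation}\label{ident}
b(0)\tr B+\curl\omega_k=\tr(b(H)B)+\cT_k,\qquad 
\cT_k:=\sum_{j\le N,\ l\le M}g[\tau_j,\tau_l]\,J(Z_{jl}).
\end{equation}
For each admissible configuration there is a number $n$, its \emph{charge}, such that for all $k$
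\begin{equation}\label{defn}
\int_{\R^2}\big(\tr(b(H)B)+\cT_k\big)dx=2\pi n\,b(0).
\end{equation}
If $\tr B\in L^1$ and $|x||D\Phi|\to0$ at infinity, then $2\pi n=\int\tr B$.
\end{lemma}

\begin{proof}
Since $[D_1,D_2]\Phi=-iB\Phi$,
\begin{align*}
\curl\omega_k={}&-\tr(g(H)B)+\sum_{l\le N,\ j\le M}G(\tau_l)J(Z_{lj})\\
&+\im\tr\big(\Phi^*(D_1G(H))D_2\Phi-\Phi^*(D_2G(H))D_1\Phi\big).
\end{align*}
By (iii) and \eqref{DH}, the second line equals
\[
\im\sum_{j,l\le N}f_jf_lG[\tau_j,\tau_l]\big(Z^1_{jl}Z^2_{lj}-Z^2_{jl}Z^1_{lj}\big)+\sum_{j,l\le N}\tau_jG[\tau_j,\tau_l]J(Z_{lj}).
\]
The first sum is antisymmetric in $j,l$, so it vanishes. The identity $G(\tau_l)+\tau_jG[\tau_j,\tau_l]=g[\tau_j,\tau_l]$ now gives \eqref{ident}.

We have $|\cT_k|\le\|k\|_\infty|D\Phi|^2$ and $|b(H)|\le\|k\|_\infty|(I-H)_+|$. So both sides of \eqref{ident} are integrable, by Lemma \ref{pot}.

If $b(0)=0$, then $G$ vanishes on $[1,\infty)$, and $|\omega_k|\le C|(I-H)_+||D\Phi|\in L^1$. A cutoff argument then gives $\int\curl\omega_k=0$. Since the left side of \eqref{defn} is linear in $k$, it is a fixed multiple of $b(0)$. Finally, $\sqrt t\,G(t)$ is bounded, so $|\omega_k|\le C|D\Phi|$. The last assertion follows from Stokes' theorem.
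\end{proof}

For the configuration \eqref{block} we have $\omega_k=g(f^2)\,a\,d\theta$, and $g(f^2)=b(0)$ for large $r$. Hence its charge is $n$. A reflection of the plane preserves $E$ and reverses the charge, so we consider only positive charges from now on.

\section{Proof of Theorem \ref{main}}

We first study the weaker radial functional. Let $\cR$ be the set of triples $(f,a,\sigma)$ of locally absolutely continuous functions on $(0,\infty)$ with the following properties:
\begin{itemize}
\item $0\le f\le1$ is nondecreasing and $\sigma\ge0$ is nonincreasing;
\item $0\le a\le n$ and $a(0+)=n$;
\item $1-f$, $f'$, $\sigma$, $\sigma'$ and $a'/r$ belong to $L^2(r\,dr)$.
\end{itemize}
We do not require $f(0+)=0$ or $a(\infty)=0$. For such a triple write
\[
w=1-f^2,\qquad y=w-m\sigma,\qquad B_0=-\frac{a'}r,\qquad u=f'-\frac{af}r .
\]
For $p\ge0$ and $q\in\R$ let $\Theta(p,q)=(p-q)_+^2+2pq$. Then $p^2\le\Theta(p,q)\le p^2+q^2$, and the upper bound is attained when $q\le p$. For $q\ge0$ the function $\Theta$ is nondecreasing in $q$, and
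\begin{equation}\label{theta}
\Theta(p,q)=\max_{0\le k\le1}\big(2kpq+(1-k^2)p^2\big).
\end{equation}
Define
\begin{equation}\label{F1}
\cF(f,a,\sigma)=nf(0+)^2+\int_0^\infty\Big(\Theta\Big(f',\frac{af}r\Big)+\frac12B_0^2+\sigma'^2+v(w,\sigma)\Big)r\,dr .
\end{equation}
Integration by parts gives $\int2ff'a\,dr=nw(0+)-\int B_0w\,r\,dr$. Therefore
\begin{equation}\label{F2}
\cF(f,a,\sigma)=n+\int_0^\infty\Big(u_+^2+\frac12B_0^2-B_0w+\sigma'^2+v(w,\sigma)\Big)r\,dr .
\end{equation}

\begin{proposition}\label{relaxed}
The functional $\cF$ attains its minimum on $\cR$, and $\min\cF<n$. Every minimizer satisfies $f(0+)=0$, $a(\infty)=0$ and
\begin{equation}\label{props}
0<f<1,\qquad f'>\frac{af}r,\qquad y\ge0\qquad\text{on }(0,\infty).
\end{equation}
The fields $fe^{in\theta}$, $(n-a)\,d\theta$ and $\sigma$ are smooth on $\R^2$, and $2\pi\cF(f,a,\sigma)$ equals \eqref{rad}.
\end{proposition}

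\begin{proof}
\emph{Step 1: existence.} If $m>0$, replacing $\sigma$ by $\min(\sigma,1/m)$ strictly lowers $\cF$ unless it changes nothing. If $m=0$, the same is true of replacing $\sigma$ by $0$. We may thus take a minimizing sequence with $\sigma$ uniformly bounded, and every minimizer has $m\sigma\le1$.

By \eqref{F1}, the functions $f'$, $B_0$ and $\sigma'$ are bounded in $L^2(r\,dr)$ along this sequence. Where $w\le\frac12$ we have $v\ge c(w^2+\sigma^2)$, with $c=c(\beta,m)>0$. Let $r_*=\inf\{r:w(r)\le\frac12\}$. Then
\[
\cF\ge\int_{r_*}^\infty(f'^2+cw^2)\,r\,dr\ge2\sqrt c\;r_*\int_{1/\sqrt2}^1(1-t^2)\,dt .
\]
So $r_*$ is bounded, and $w,\sigma$ are bounded in $L^2(r\,dr)$. In particular $w\le C/r$. Also $|n-a|\le Cr$.

A subsequence therefore converges to an element of $\cR$, locally uniformly on $(0,\infty)$ and with weakly converging derivatives. The term $\int B_0w\,r\,dr$ passes to the limit, because $|\int_\rho^\infty a'w\,dr|\le2n\,w(\rho)\le C/\rho$. The other terms of \eqref{F2} are lower semicontinuous. Hence the minimum is attained.

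To estimate it, take a smooth nonincreasing function $\eta\not\equiv0$ on $[0,\infty)$ which is compactly supported and constant near $0$. Put $w=B_0=\varepsilon\eta$ and $\sigma=\delta\varepsilon\eta$, where $\delta\ge0$ and $m\delta\le1$. For small $\varepsilon>0$ this triple lies in $\cR$ and has $u\le0$. By \eqref{F2},
\[
\cF-n\le\varepsilon^2\int_0^\infty\Big(\frac{\beta(1-m\delta)^2-1}2\eta^2+\delta^2(\eta'^2+2\eta^2)\Big)r\,dr .
\]
This is negative for $\delta=0$ if $\beta<1$, and for small $\delta>0$ if $m>0$. Thus $\min\cF<n$. In particular, a minimizer cannot have $f\equiv1$.

\emph{Step 2: optimality conditions.} Fix a minimizer. Truncating $a$ to $[0,n]$ does not increase \eqref{F1}. So $a$ can be varied freely on compact subsets of $(0,\infty)$, and \eqref{F2} yields $(B_0-w)'=2fu_+$. The function $\zeta=w-B_0$ is therefore monotone, and it lies in $L^2(r\,dr)$. Consequently
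\begin{equation}\label{zeta}
\zeta(r)=\int_r^\infty2fu_+\,ds\ge0 .
\end{equation}
By Lemma \ref{rearr}, replacing any radial $\sigma\in H^1(\R^2)$ by $(\sigma_+)^\star$ does not increase $\cF$. So $\sigma$ can also be varied freely, and
\begin{equation}\label{sigma}
\Delta\sigma=2f^2\sigma-\frac{\beta m}2y_+ ,
\end{equation}
where $\Delta=\partial_r^2+r^{-1}\partial_r$.

Let $(r_0,\infty)$ be the set where $f>0$. Define
\[
h=(1-\beta)w+\beta\min(w,m\sigma)+2\sigma^2,\qquad z=h-\zeta=B_0-\beta y_++2\sigma^2,
\]
and
\[
P(r)=\int_0^r(u_+^2+f^2z)\,s\,ds .
\]
Then $P(r_0)=0$. Since $\beta\le1$, the function $h$ is nonnegative and nonincreasing.

For $\chi\in L^2$ with compact support in $(r_0,\infty)$, put $f_\varepsilon=f\exp(-\varepsilon\int_r^\infty\chi)$. This is a competitor whenever $f'/f+\varepsilon\chi\ge0$, and the corresponding function $u$ is $(f_\varepsilon/f)(u+\varepsilon f\chi)$. From \eqref{F2},
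\[
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\cF(f_\varepsilon,a,\sigma)=2\int\chi\,(rfu_+-P)\,dr .
\]
Taking $\chi\ge0$ shows that $rfu_+\ge P$ almost everywhere. Taking $\chi=-f'/f$ on a compact interval, and $\chi=0$ elsewhere, shows that equality holds almost everywhere on $\{f'>0\}$. Where $f'=0$ we have $u_+=0$. Hence $rfu_+=P_+$ almost everywhere on $(r_0,\infty)$. On that interval $z$ is locally absolutely continuous, $P$ is $C^1$, and
\begin{equation}\label{system}
P'=\frac{P_+^2}{rf^2}+rf^2z,\qquad \zeta'=-\frac{2P_+}r,\qquad z'\le\frac{2P_+}r .
\end{equation}

\emph{Step 3: $P>0$ on $(r_0,\infty)$.} Suppose that $P(r_1)\le0$ for some $r_1>r_0$. We claim that $z(r_1)\le0$. Otherwise $P'(r_1)>0$, and there is a maximal interval $(r_2,r_1)$ on which $P<0$, with $r_2\ge r_0$ and $P(r_2)=0$. By \eqref{system}, $z$ is nonincreasing on this interval, hence positive. Then $P'>0$ there, which contradicts $P(r_1)\le0$.

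By \eqref{system}, $(P_++z_+)'\le C(P_++z_+)$ on each compact subinterval of $(r_0,\infty)$. Gronwall's lemma gives $P\le0$ on $[r_1,\infty)$. For $r_0<r<r_1$ we then have $\zeta(r)=\int_r^{r_1}2P_+\,ds/s$ and $P'\ge-r\zeta$. Thus
\[
P_+(r)\le\int_r^{r_1}s\,\zeta(s)\,ds\le C\int_r^{r_1}P_+(s)\,ds ,
\]
with $C$ locally bounded for $r>r_0$. Gronwall's lemma, applied backwards, gives $P\le0$ on all of $(r_0,\infty)$.

It follows that $\zeta=0$ and $P'=rf^2h\ge0$ on $(r_0,\infty)$. As $P(r_0)=0$, this forces $h=0$, and so $\sigma=0$, on that interval. If $\beta<1$, then $h=0$ implies $w=0$. If $m>0$, then $w=0$ follows from \eqref{sigma}. In both cases $f=1$ on $(r_0,\infty)$. By continuity $r_0=0$ and $f\equiv1$, which Step 1 excludes.

\emph{Step 4: conclusion.} We now know that $u=P/(rf)>0$ on $(r_0,\infty)$. Hence $f$ is strictly increasing there and $f<1$. Differentiating $rfu=P$, and using \eqref{zeta}, we obtain
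\begin{equation}\label{ode}
\Delta f=\Big(\frac{a^2}{r^2}+2\sigma^2-\beta y_+\Big)f,\qquad B_0'=-\frac{2af^2}r\qquad\text{on }(r_0,\infty).
\end{equation}

Suppose that $r_0>0$. Then $f(r_0)=0$, and uniqueness for the linear equation in \eqref{ode} gives $f'(r_0+)>0$. Choose $0\le\eta\in C_c^\infty(0,\infty)$, nondecreasing on $(0,r_0]$, with $\eta(r_0)>0$. For small $\varepsilon>0$ the function $f+\varepsilon\eta$ is a competitor. We have $\Theta(p,q)\le p^2+q^2$, with equality along the minimizer. So \eqref{F1} and \eqref{ode} give
\[
\cF(f+\varepsilon\eta,a,\sigma)\le\cF(f,a,\sigma)-2\varepsilon r_0f'(r_0+)\eta(r_0)+o(\varepsilon),
\]
a contradiction. Thus $r_0=0$.

Since $f'\ge af/r$, we have $af/r\in L^2(r\,dr)$. As $a(0+)=n$, this implies $f(0+)=0$. By \eqref{ode}, $B_0$ is nonincreasing. It lies in $L^2(r\,dr)$, so it is nonnegative. Hence $a$ is nonincreasing, and $a(\infty)=0$.

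Next, $y(0+)=1-m\sigma(0+)\ge0$ and $y(\infty)=0$. Where $y<0$, equations \eqref{sigma} and \eqref{ode} give
\[
\Delta y=-2f'^2-\frac{2a^2f^2}{r^2}-4f^2\sigma^2-2mf^2\sigma<0 .
\]
So $y$ has no negative minimum, and $y\ge0$. This proves \eqref{props}. It also shows that $2\pi\cF$ coincides with \eqref{rad} at the minimizer.

Finally, let $\phi=fe^{in\theta}$ and $\mathsf a=(n-a)\,d\theta$. The fields $\phi$, $\mathsf a$ and $\sigma$ are bounded and belong to $H^1_{\rm loc}(\R^2)$, and $\mathsf a$ is divergence free. Away from the origin they solve \eqref{sigma} and
\[
(\nabla-i\mathsf a)^2\phi=(2\sigma^2-\beta y)\phi,\qquad -\Delta\mathsf a=2\im\big(\overline\phi\,(\nabla-i\mathsf a)\phi\big).
\]
A point has zero capacity, so these equations hold weakly on $\R^2$. Since $y_+=y$, their nonlinearities are polynomial, and elliptic regularity shows that the fields are smooth.
\end{proof}

We now attach an element of $\cR$ to an arbitrary configuration.

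\begin{proposition}\label{reduction}
For each admissible configuration of charge $n$, there is $(f,a,\sigma)\in\cR$ such that $1-f=(1-F)^\star$, $\sigma=\Sigma^\star$ and
\begin{align}
\int|B|^2&\ge2\pi\int_0^\infty B_0^2\,r\,dr,\label{r1}\\
\int|D\Phi|^2&\ge2\pi nf(0+)^2+2\pi\int_0^\infty\Theta\Big(f',\frac{af}r\Big)r\,dr,\label{r2}\\
\int\big(|DX|^2+V\big)&\ge2\pi\int_0^\infty\big(\sigma'^2+v(w,\sigma)\big)r\,dr .\label{r3}
\end{align}
In particular $E\ge2\pi\cF(f,a,\sigma)$.
\end{proposition}

\begin{proof}
Define $f$ and $\sigma$ as stated. Inequality \eqref{r3} follows from \eqref{grad} and Lemmas \ref{pot} and \ref{rearr}.

Let $b$ be a Borel function vanishing on $[1,\infty)$. By equimeasurability, $\int|b(H)|^2=\int b(f^2)^2$. The Riesz representation theorem therefore gives a radial function $\bar B$, itself of the form $b(f^2)$, such that $\|\bar B\|_2\le\|B\|_2$ and
\begin{equation}\label{riesz}
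\int\tr(b(H)B)\,dx=\int b(f^2)\bar B\,dx\qquad\text{whenever }b(f^2)\in L^2 .
\end{equation}
Put
\[
\bar a(r)=n-\int_0^r\bar B\,s\,ds,\qquad a=\min(\bar a_+,n).
\]
Then $(f,a,\sigma)\in\cR$. Almost everywhere, $a'$ equals either $\bar a'$ or $0$. This proves \eqref{r1}.

Let $k$ be as in Lemma \ref{charge}, with $0\le k\le1$. The function $b(f^2)$ vanishes for large $r$. So \eqref{defn}, \eqref{riesz} and an integration by parts give
\begin{equation}\label{intT}
\frac1{2\pi}\int\cT_k\,dx=n\int_0^{f(0+)^2}k(t)\,dt+\int_0^\infty2k(f^2)ff'\bar a\,dr .
\end{equation}
Since $0\le g[\tau_j,\tau_l]\le1$, each entry $Z_{jl}$ makes a nonnegative contribution to $|D\Phi|^2-\cT_k$. Write $\nabla^\perp=(-\partial_2,\partial_1)$. Almost everywhere on $\{f_j>0\}$, the contribution of $Z_{jj}$ is
\begin{equation}\label{diagonal}
|Z_{jj}|^2-k(\tau_j)J(Z_{jj})=\big(1-k(\tau_j)^2\big)|\nabla f_j|^2+\big|q_j-k(\tau_j)\nabla^\perp f_j\big|^2 .
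\end{equation}
Lemma \ref{rearr}(a) now yields
\begin{equation}\label{chain}
\int\big(|D\Phi|^2-\cT_k\big)\ge\int_\Omega\big(1-k(F^2)^2\big)|\nabla F|^2\ge2\pi\int_0^\infty\big(1-k(f^2)^2\big)f'^2\,r\,dr .
\end{equation}
Adding \eqref{intT} and \eqref{chain}, we arrive at
\begin{equation}\label{dual}
\frac1{2\pi}\int|D\Phi|^2\ge n\int_0^{f(0+)^2}k+\int_0^\infty\Big(2k(f^2)f'\,\frac{\bar af}r+\big(1-k(f^2)^2\big)f'^2\Big)r\,dr .
\end{equation}

The preimage under $f^2$ of a null set meets $\{f'>0\}$ in a null set. So, by mollification and dominated convergence, \eqref{dual} extends to all Borel functions $0\le k\le1$ with compact support in $[0,1)$.

If $f'(r)>0$, the monotone function $f$ takes the value $f(r)$ only at $r$. We may therefore define
\[
k(f(r)^2)=\min\Big(1,\frac{\bar a_+f}{rf'}\Big)\quad\text{where }f'(r)>0,\qquad k=1\quad\text{on }[0,f(0+)^2],
\]
and $k=0$ elsewhere. Insert $k\mathbf 1_{[0,1-\delta]}$ in \eqref{dual}, and let $\delta\to0$. By \eqref{theta} and monotone convergence, we obtain \eqref{r2} with $\bar a_+$ in place of $a$. Since $0\le a\le\bar a_+$, inequality \eqref{r2} follows.
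\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} By Proposition \ref{reduction}, every admissible configuration of charge $n$ has $E\ge2\pi\min\cF$. Applied to \eqref{block}, this gives $T_n\ge2\pi\min\cF$. By Proposition \ref{relaxed}, a minimizer of $\cF$ is a competitor for $T_n$ with energy $2\pi\min\cF$. Hence $T_n=2\pi\min\cF<2\pi n$, the infimum is attained, and \eqref{mainineq} holds. \qed

\section{Proof of Theorem \ref{equality} and its corollaries}

The configurations listed in Theorem \ref{equality} have charge $n$ and energy $T_n$. Conversely, let an admissible configuration of charge $n$ satisfy $E=T_n$. The triple $(f,a,\sigma)$ of Proposition \ref{reduction} then minimizes $\cF$, so Proposition \ref{relaxed} applies to it. Moreover, \eqref{r1}--\eqref{r3} are equalities, and $D\Psi=0$, $DY=0$. Since $Y\in L^2$, we get $Y=0$. Equality in \eqref{r1} gives
\begin{equation}\label{eqB}
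a=\bar a,\qquad \bar B=B_0,\qquad \|B\|_2=\|B_0\|_2 .
\end{equation}

\emph{The singular values of $\Phi$.} Define $k(f(r)^2)=af/(rf')$ for $r>0$, and $k=0$ on $[1,\infty)$. By \eqref{props}, $k$ is continuous on $(0,1)$, and $0\le k<1$ there. Also, all $\tau_j$ with $j\le N$ are positive almost everywhere, because $f>0$.

Approximate $k$ pointwise on $(0,1)$ by smooth compactly supported functions with values in $[0,1]$. By dominated convergence, \eqref{intT} and \eqref{chain} hold for this $k$. Their sum is \eqref{r2}, so both inequalities in \eqref{chain} are equalities.

We have $g[\tau_j,\tau_l]<1$ almost everywhere. Thus the first equality in \eqref{chain}, together with \eqref{diagonal}, shows that almost everywhere
\begin{equation}\label{eqZ}
Z_{jl}=0\ \ (j\ne l),\qquad q_j=k(\tau_j)\nabla^\perp f_j,\qquad Z_{jj}=0\ \text{ on }\{f_j\ge1\}.
\end{equation}
The second equality allows us to apply Lemma \ref{rearr}(b) to
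\[
U=\int_F^1\sqrt{1-k(t^2)^2}\,dt ,
\]
whose rearrangement has nonzero gradient for $r>0$. Since $F_1\le\dots\le F_N$, we find after a translation that $f_1(x)=f(|x|)<1$ and $f_j\ge1$ for $j\ge2$.

\emph{The connection and the field $\Phi$.} The eigenvalue $\tau_1$ is now simple everywhere, so its eigenprojection $\Pi$ is smooth. By \eqref{DH}, \eqref{eqZ} and (iii), we have $D\Pi=0$. Taking $b(f^2)=B_0$ in \eqref{riesz} gives $\int B_0\tr(\Pi B)=\|B_0\|_2^2$. With \eqref{eqB}, this implies $B=B_0\Pi$.

The connection therefore splits into a line bundle of curvature $B_0$ and a flat complement. After a gauge transformation, $\Pi=\diag(1,0,\dots,0)$ and $A$ is as in \eqref{block}.

By \eqref{eqZ}, the last $N-1$ rows of $\Phi$ form a constant matrix $\Phi'$. The first row $\varphi$ satisfies $D\varphi=Z_{11}\varphi/f$, where $Z_{11}=f'e_r+i(af/r)e_\theta$. In our gauge this reads
\[
\nabla\varphi=\Big(\frac{f'}fe_r+\frac{in}re_\theta\Big)\varphi .
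\]
Hence $\varphi=fe^{in\theta}\nu$ for a constant unit row vector $\nu$. Since $H$ commutes with $\Pi$, the rows of $\Phi'$ are orthogonal to $\nu$.

\emph{The remaining fields.} From $D\Psi=0$ we get $B\Psi=0$. The first row of $\Psi$ has constant length, and $B_0\not\equiv0$. So this row vanishes, and the other rows form a constant matrix $\Psi'$.

Put $s=X_{11}$. By \eqref{V}, and because $H+\Psi\Psi^*\ge f^2\Pi$,
\[
E=\int_{\R^2}\Big(\frac12B_0^2+f'^2+\frac{a^2f^2}{r^2}+|\nabla s|^2+\frac\beta2(w-ms)^2+2f^2s^2\Big)dx+E',
\]
where $E'$ is an integral of nonnegative terms. These terms include, with positive coefficients, the squares of all other entries of $DX$ and of $I-H+\Psi\Psi^*-mX$. They also include $|\Phi\Psi^*\pm\Psi\Phi^*|^2$.

The displayed integral is strictly convex in $s\in H^1(\R^2)$. By \eqref{sigma} and \eqref{props}, its minimum is attained at $s=\sigma$, where it equals $T_n$. Thus $s=\sigma$ and $E'=0$. The other entries of $X$ then have constant modulus and lie in $L^2$, so they vanish. We are left with
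\[
\Phi\Psi^*=0,\qquad \Phi'\Phi'^*-\Psi'\Psi'^*=I .
\]
In particular the rows of $\Psi'$ are orthogonal to $\nu$. A flavour rotation taking $\nu$ to the first basis vector brings the configuration to the form \eqref{block}. The last two identities then give \eqref{vac}. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{semilocal}.} Take $N=1$ and $m=0$. The energy in the corollary is $E$ evaluated at $Q=R=\Phi/\sqrt2$, $S=0$. A minimizing profile has $\sigma=0$ when $m=0$, so the extremals \eqref{block} are of this form. The claim follows from Theorems \ref{main} and \ref{equality}. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{binding}.} Take $N=M=2$, and form the direct sum of minimizing radial vortices of charges $j$ and $l$. It has charge $j+l$ and energy $T_j+T_l$. Both eigenvalues of $H$ vanish at the origin. This is impossible for \eqref{block}, where \eqref{vac} makes the second block of $H$ at least $1$. By Theorem \ref{equality}, $T_j+T_l>T_{j+l}$. \qed

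\end{document}
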